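# Linear equations in integers with restricted digits: beyond the $N^\varepsilon$ bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han Yu proved that $x+y=z$ has $O(N^\varepsilon)$ solutions up to $N$ in integers with digits $0,1$ in three independent bases, provided the sum of the dimensions is less than $1$. Under the same hypothesis we prove the bound $N^{C/(\log\log N)^\kappa}$, and in a smaller range the bound $\exp(C(\log N)^{1-\kappa})$. We also treat systems of equations, and single equations whose dimension sum exceeds $1$. This gives an explicit rate in the Shmerkin–Wu intersection theorem for missing-digit sets whose dimension sum is not $1$.

## 1. Introduction

Let $B_b$ be the set of non-negative integers whose base-$b$ digits are all $0$ or $1$. Let $a,b,c\ge3$ be pairwise multiplicatively independent, and put
$$s=\frac{\log2}{\log a}+\frac{\log2}{\log b}+\frac{\log2}{\log c},\qquad \mathcal R(N)=\#\{(x,y,z)\in B_a\times B_b\times B_c:\ x+y=z\le N\}.$$
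Yu [Y1] proved that $\mathcal R(N)=O_\varepsilon(N^\varepsilon)$ when $s<1$, and conjectured that $\mathcal R(N)$ is then bounded.

### Previous results

Yu's theorem is an instance of Furstenberg's slicing problem [F2] for products of sets invariant under multiplication by independent integers.

- Shmerkin [Sh] and Wu [Wu] solved the problem for two sets. Austin [Au] gave another proof, and Glasscock, Moreira and Richter [GMR] gave integer versions. Shmerkin and Usuki [SU] treat non-homogeneous Cantor sets.
- The strongest result for many sets is due to Corso and Shmerkin [CS]. If the product has dimension $s$, its slices by subspaces of codimension $r$ in general position are covered by $O_\varepsilon(\delta^{-\max(s-r,0)-\varepsilon})$ cubes of side $\delta$.
- For one $\times2$-invariant and one $\times3$-invariant set with $s<1/2$, Yu [Y2] showed that distances within a slice occur at only $O(n^{27s})$ of $n$ consecutive dyadic scales. This is a power saving when $s<1/27$. Other pairs of bases give other constants.

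Apart from this last result, all the bounds I know lose an unquantified $\varepsilon$ in the exponent.

### New results

**Theorem 1.** There are $C,\kappa>0$, depending on $a,b,c$, such that for $N\ge16$:

1. if $s<1$, then $\mathcal R(N)\le N^{C/(\log\log N)^\kappa}$;
2. if $s<\log2/\log3$, then $\mathcal R(N)\le\exp(C(\log N)^{1-\kappa})$;
3. if $s>1$, then $\mathcal R(N)\le N^{s-1+C/(\log\log N)^\kappa}$.

This is a special case of a general theorem. A *system* consists of:

- pairwise multiplicatively independent integers $b_1,\dots,b_d\ge2$;
- digit sets $D_i\subset\{0,\dots,b_i-1\}$ with $0\in D_i$ and $|D_i|\ge2$;
- vectors $a_1,\dots,a_d\in\mathbb R^r$.

For $I\subset\{1,\dots,d\}$ put
$$s_i=\frac{\log|D_i|}{\log b_i},\quad s_I=\sum_{i\in I}s_i,\quad s=\sum_{i=1}^ds_i,\quad \operatorname{rk}I=\dim\operatorname{span}\{a_i:i\in I\}.$$
Let $h=\max_I(s_I-\operatorname{rk}I)$. The empty set is allowed here, so $h\ge0$. The *rank* of the system is $\operatorname{rk}\{1,\dots,d\}$.

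The system is *subcritical* if $s_I<\operatorname{rk}I$ for all $I\ne\emptyset$. It is a *single equation* if $r=1$ and all $a_i\neq0$. For a single equation, $h=\max(s-1,0)$, and subcritical means $s<1$.

Let $S(N)$ be the maximum, over $t\in\mathbb R^r$, of the number of $z\in(\mathbb Z\cap[0,N])^d$ such that $|\sum z_ia_i-t|\le1$ and each $z_i$ has all its base-$b_i$ digits in $D_i$.

**Theorem 2.** For each system there are $C,\kappa>0$ such that the following hold for $N\ge16$.

- (a) If the system is subcritical, then $S(N)\le N^{C/(\log\log N)^\kappa}$.
- (b) For a single equation with $s>1$, we have $S(N)\le N^{s-1+C/(\log\log N)^\kappa}$.
- (c) If all $D_i=\{0,1\}$ and $\sum_{i\in I}\log3/\log b_i<\operatorname{rk}I$ for all $I\neq\emptyset$, then $S(N)\le\exp(C(\log N)^{1-\kappa})$.
- (d) For every system, $S(N)\ll_\varepsilon N^{h+\varepsilon}$.

Theorem 1 is the case $(a_1,a_2,a_3)=(1,1,-1)$. Part (d) is the Corso–Shmerkin bound without the general position hypothesis, and our induction needs it in this generality.

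The next corollary strengthens the slicing theorem [Y1, Theorem 2.1]. Write $\mathcal N(E,\delta)$ for the least number of cubes of side $\delta$ that cover $E$.

**Corollary 3.** Let $b_1,\dots,b_d$ be as above. Let $E_i\subset[0,1]$ be closed and $\times b_i$-invariant, with $\sum\dim_HE_i<1$, and let $c_0>0$. There are $C,\kappa>0$ such that
$$\mathcal N\big(P\cap(E_1\times\dots\times E_d),\delta\big)\le\delta^{-C/(\log\log(1/\delta))^\kappa}\qquad(0<\delta\le1/16)$$
for every affine hyperplane $P$ whose unit normal has all coordinates at least $c_0$ in absolute value.

**Corollary 4.** There are $C,\kappa>0$ such that, for $N\ge16$, at most $N^{C/(\log\log N)^\kappa}$ positive integers $k\le N$ have $\binom{2k}{k}$ coprime to $3\cdot5\cdot7\cdot11$.

Graham predicted that there are only finitely many such $k$. The results of [CS] give $O_\varepsilon(N^\varepsilon)$.

We do not prove Yu's finiteness conjecture, and we obtain no rate for a single equation with $s=1$.

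### Method

Following Furstenberg, we zoom into a slice, so that its direction moves by a torus rotation. Call a digit block *bad* for a direction if the slice through it is larger than expected. We show that each fixed block is bad for only an exponentially small proportion of directions.

Frequent bad blocks therefore carry information about the rotation. The idea of playing this against the zero entropy of the rotation comes from Wu and Austin. The new step, in Section 3, is to run the argument over a *bounded* range of block lengths, with an exponentially small exceptional set. This gives a contraction that can be iterated.

The only deep external input is the following case of Baker's theorem [BW]. If $b,b'\ge2$ are multiplicatively independent integers, there is $C$ such that
$$|p\log b-p'\log b'|\ge(2\max(|p|,|p'|))^{-C}\qquad\text{for all }(p,p')\in\mathbb Z^2\setminus\{0\}.\tag{1.1}$$

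## 2. Words and slabs

We use the sup norm on $\mathbb R^d$ and the Euclidean norm on $\mathbb R^r$. For a vector $u$, the notation $u\asymp1$ means that all its coordinates lie in a fixed interval $[K^{-1},K]$. Implied constants may depend on the system, on $K$, and on fixed exponents such as $\varepsilon$. They never depend on scales, on positions, or on the particular vector $u\asymp1$.

Let $A_i=\{\sum_{j\ge1}\epsilon_jb_i^{-j}:\epsilon_j\in D_i\}$ and $A=\prod A_i$. Let $\mu$ be the probability measure on $A$ given by independent uniform digits. For $u\in(0,\infty)^d$ put
$$\pi_u(y)=\sum_{i=1}^du_iy_ia_i,\qquad \pi_u^I(y)=\sum_{i\in I}u_iy_ia_i.$$
Fix $v\asymp1$. For real $\tau\ge0$, let $\ell_i(\tau)$ and $\theta_i(\tau)$ be the integer and fractional parts of $\tau/\log b_i$. Put
$$u_i(\tau)=v_ib_i^{\theta_i(\tau)}=v_ie^\tau b_i^{-\ell_i(\tau)},\qquad\pi_\tau=\pi_{u(\tau)}.$$

For $m\ge0$, define the set of *words*
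$$W(\tau,m)=\prod_iD_i^{\ell_i(\tau+m)-\ell_i(\tau)}.$$
A word $w$ is a $d$-tuple of digit strings. Reading the $i$th string after the radix point in base $b_i$ gives a point $x(w)\in A$. The *cylinder* of $w$ is the set of points of $A$ obtained by continuing these strings.

We have $|W(\tau,m)|\asymp e^{sm}$, and the points $x(w)$ are $\gg e^{-m}$ apart. Each cylinder is the image of $A$ under a map $y\mapsto x(w)+e^{-m}\Theta y$, where $\Theta$ is diagonal with entries $\asymp1$. The measure $\mu$ is the average of its images under these maps. Hence a cube of side $O(e^{-m})$ meets $O(1)$ cylinders and has measure $O(e^{-sm})$.

Concatenation identifies $W(\tau,m+m')$ with $W(\tau,m)\times W(\tau+m,m')$, and
$$\pi_\tau(x(ww'))=\pi_\tau(x(w))+e^{-m}\pi_{\tau+m}(x(w')).\tag{2.1}$$

A *slab* of $W(\tau,m)$ is a subset of the form $\{w:|\pi_\tau(x(w))-t|\le e^{-m}\}$. Let $Z(\tau,m)$ be the largest size of a slab. The facts above give
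$$\sup_t\mu\{y:|\pi_\tau(y)-t|\le e^{-m}\}\asymp e^{-sm}Z(\tau,m).\tag{2.2}$$

**Lemma 5.** There is a constant $C_*$ with the following property. Cut $[\tau,\tau+L]$ into consecutive intervals $[\tau_j,\tau_j+m_j]$, $1\le j\le k$, and write words of $W(\tau,L)$ accordingly as $w_1\cdots w_k$. Within a given slab, once $w_1,\dots,w_{j-1}$ are fixed, $w_j$ is confined to at most $C_*$ slabs of $W(\tau_j,m_j)$.

Consequently, if $S_j\subset W(\tau_j,m_j)$ meets each slab in at most $z_j$ words, then $S_1\times\dots\times S_k$ meets each slab in at most $\prod_j(C_*z_j)$ words.

*Proof.* By (2.1), $\pi_{\tau_j}(x(w_j\cdots w_k))$ is confined to a ball of radius $e^{-m_j}$. It differs from $\pi_{\tau_j}(x(w_j))$ by $O(e^{-m_j})$. ∎

Say that the system *has exponent* $\sigma$ if $Z(\tau,m)\ll e^{\sigma m}$ for all $\tau,m\geq0$ and $v\asymp1$. By (2.2), this is equivalent to
$$\mu\{y:|\pi_u(y)-t|\le\delta\}\ll\delta^{s-\sigma}\qquad(u\asymp1,\ t\in\mathbb R^r,\ 0<\delta\le1).\tag{2.3}$$
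Rescaling cylinders then shows that, for $0<\delta\le\rho\le1$ and every cube $Q$ of side $O(\rho)$,
$$\mathcal N\big(\{y\in A\cap Q:|\pi_u(y)-t|\ll\delta\},\delta\big)\ll(\rho/\delta)^\sigma.\tag{2.4}$$

We shall prove the following.

**Theorem 6.** Uniformly for $v\asymp1$ and $n\ge2$, under the respective hypotheses of Theorem 2:

- (a), (b) $\log Z(0,n)\le hn+O(n/(\log n)^\kappa)$ for some $\kappa>0$;
- (c) $\log Z(0,n)\ll n^{1-\kappa}$ for some $\kappa>0$;
- (d) the system has exponent $h+\varepsilon$ for every $\varepsilon>0$.

*Deduction of Theorem 2.* Take $n=\log N+\max_i\log b_i$ and $v_i=e^{-n}b_i^{\ell_i(n)}$. Then $v\asymp1$ and $b_i^{\ell_i(n)}>N$. Padding with leading zeros maps the tuples $z$ injectively to words $w\in W(0,n)$, with $\sum z_ia_i=e^n\pi_v(x(w))$. Since $u(0)=v$, we get $S(N)\le Z(0,n)$. ∎

*Deduction of Corollary 3.* The Hausdorff and box dimensions of a closed $\times b_i$-invariant set agree [F1]. Use the bases $b_i^q$ and the digit sets
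$$D_i=\{0,b_i^q-1\}\cup\{\lfloor b_i^qx\rfloor:x\in E_i\setminus\{1\}\}.$$
By invariance $E_i\subset A_i$, and $s<1$ for large $q$. Apply Theorem 6(a) with $n=\log(1/\delta)$, with $a_i=\pm1$, and with $(a_iv_i)_i$ the unit normal of $P$. ∎

*Deduction of Corollary 4.* By Kummer's theorem, an odd prime $p$ does not divide $\binom{2k}k$ exactly when all base-$p$ digits of $k$ are less than $p/2$. Consider the system $z_1=z_2=z_3=z_4$ in bases $3,5,7,11$ with these digits. It has $\operatorname{rk}I=\min(|I|,3)$, all $s_i<1$, and $s=2.77\ldots<3$. So it is subcritical. ∎

## 3. The amplification argument

For an integer $m\ge1$, divide $[0,1)^d$ into $\lceil e^m\rceil^d$ equal half-open cubes, called *$m$-cells*. Let $U_m(\tau)$ be the cell containing $\theta(\tau)$. Put
$$\mathcal W_m=\bigcup_\tau W(\tau,m),\qquad F(\tau,m)=\max\{0,\ \log Z(\tau,m)-hm\},$$
where $F$ is defined for all real $m\ge0$. The union has at most $2^d$ distinct terms, so $|\mathcal W_m|\asymp e^{sm}$.

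A system has **property (L)** if there are $\eta\in(0,1)$ and $C_1\ge1$ such that the following holds. Whenever $v\asymp1$, $m\in\mathbb N$ and $n\ge e^{C_1m}$, one can declare certain pairs $(U,w)$, with $U$ an $m$-cell and $w\in\mathcal W_m$, to be *bad*, in such a way that:

- **(L1)** For each $w\in\mathcal W_m$, we have $\mathbb P_n\big((U_m(\tau),w)\text{ is bad}\big)\ll e^{-\eta m}$.
- **(L2)** For each $\tau$ and each slab of $W(\tau,m)$, the number of words $w$ in the slab for which $(U_m(\tau),w)$ is not bad is
$$\ll\exp\big(hm+\max\{F(\tau,m/4),\,F(\tau+3m/4,m/4)\}\big).$$

Here and below, $\mathbb P_n$ and $\mathbb E_n$ refer to $\tau$ chosen uniformly from $[0,n]$.

**Proposition 7.** Property (L) implies $F(0,n)\ll n/(\log n)^\kappa$, where $\kappa>0$ depends only on $\eta$ and $d$.

*Proof.* We may assume that $n$ is large. Fix a power of four $R>40d/\eta$, and put $T=R^R$. Let $M$ be the largest power of four with $e^{C_1M}\le n$, so that $M\asymp\log n$. For each $m\le M$, fix the bad pairs given by (L) with $3n$ in place of $n$.

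**Step 1. For most $\tau$, every word has a level with few bad blocks.**

Let $L$ be a power of four with $T\sqrt M\le L\le M$. Put $m_j=R^jL/T$ for $0\le j\le R$, so that $m_0\ge\sqrt M$ and $m_R=L$. The *blocks of level $j$* are the intervals $J=[k,k+m_j]\subset[0,L]$ with $k\in m_j\mathbb Z$.

Given $\tau$ and $w\in W(\tau,L)$, let $w_J\in W(\tau+k,m_j)$ be the corresponding subword, and let $U_J=U_{m_j}(\tau+k)$. Call $J$ bad if $(U_J,w_J)$ is bad.

Call $\tau\in[0,2n]$ *$L$-exceptional* if there is $w\in W(\tau,L)$ such that, at every level $0\le j<R$, more than a quarter of the blocks are bad. The set $G$ of such $\tau$ is a finite union of intervals. We claim that
$$|G|\le ne^{-\eta m_0/4}.\tag{3.1}$$

Suppose not. Choose $\tau$ uniformly in $G$, and let $w$ be the first witnessing word in some fixed ordering. All the $w_J$ and $U_J$ are now random variables with finitely many values. Write $\mathbf H$ for Shannon entropy and $\mathbf I$ for mutual information.

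Let $J=[k,k+m_j]$ have level $j<R$. Let $p_J$ be the probability that $(U_J,w_J)$ is bad. Let $q_J$ be the probability of the set of bad pairs under the product of the laws of $U_J$ and $w_J$.

The law of $\tau+k$ is at most $3e^{\eta m_0/4}\mathbb P_{3n}$. Since (L1) holds for each fixed word,
$$q_J\ll e^{\eta m_0/4-\eta m_j}.$$
Thus $q_J\le e^{-\eta m_j/2}$ for large $n$.

Mutual information is the relative entropy of the joint law with respect to the product law. Relative entropy does not increase when we pass to the partition into bad and non-bad pairs. Therefore
$$\mathbf I(U_J;w_J)\ge p_J\log(1/q_J)-\log2\ge\tfrac12\eta m_jp_J-\log2.$$
(If $q_J=0$ then $p_J=0$, and the final bound is trivial.) The average of $p_J$ over level $j$ is at least $1/4$. So, for large $n$,
$$\sum_{J\text{ of level }j}\mathbf I(U_J;w_J)\ge\eta L/10.\tag{3.2}$$

Let $J'$ be a block of level $j+1$, and consider its $R$ sub-blocks $J$ of level $j$. The tuple $(U_J)_J$ is determined by the position of $\theta(\tau)$ relative to $R$ translates of one grid on the torus. It therefore takes at most $(R\lceil e^{m_j}\rceil)^d\le e^{2dm_j}$ values. Since $w_{J'}$ is the concatenation of the $w_J$,
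$$\mathbf H(w_{J'})\le2dm_j+\sum_{J\subset J'}\mathbf H(w_J\mid U_J).$$

Put $H_j=\sum_{J\text{ of level }j}\mathbf H(w_J)$. Summing over $J'$ and using (3.2), we obtain
$$H_{j+1}\le H_j-\frac{\eta L}{10}+\frac{2dL}R\le H_j-\frac{\eta L}{20}.$$
Also $H_0\le(L/m_0)\log|\mathcal W_{m_0}|\le2dL$. Hence $H_R\le2dL-R\eta L/20<0$, which is impossible. This proves (3.1).

**Step 2. A contraction.**

Call $\tau\in[0,n]$ *regular* if none of $\tau,\tau+1,\dots,\tau+M$ is $L$-exceptional for any $L$ as in Step 1. By (3.1), the irregular $\tau$ have measure $O(nM^2e^{-\eta\sqrt M/4})$.

Fix a regular $\tau$. For powers of four $1\le L\le M$, put
$$f(L)=\max\{F(\tau+k,L)/L:\ k\in\mathbb Z,\ 0\le k\le M-L\}.$$
Trivially $0\le f(L)\ll1$.

Suppose $L\ge T\sqrt M$. Every word of $W(\tau+k,L)$ has a level $j<R$ at which at most a quarter of the blocks are bad. Each level has at most $T$ blocks, so there are $O(1)$ choices for $j$ and for the set of bad blocks at that level. Fix one such choice.

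On a bad block, a slab has at most $\exp(hm_j+m_jf(m_j))$ words. On each other block, (L2) shows that a slab has $\ll\exp(hm_j+\frac14m_jf(m_j/4))$ non-bad words. Applying Lemma 5 and summing over the choices gives
$$F(\tau+k,L)\le O(1)+\frac L4\max_{j<R}\big(f(m_j)+f(m_j/4)\big).$$
Hence, for a constant $C$,
$$f(L)\le\frac CL+\frac12\max\Big\{f(L'):\frac L{4T}\le L'<L\Big\}.\tag{3.3}$$

Define $\kappa$ by $(4T)^{2\kappa}=3/2$. We show by induction on $L$ that
$$f(L)\le C'(\sqrt M/L)^{2\kappa}$$
for a large constant $C'\ge4C$. For $L<T\sqrt M$ this follows from $f\ll1$. For larger $L$, inequality (3.3) bounds $f(L)$ by $(C+\frac34C')(\sqrt M/L)^{2\kappa}$, which completes the induction.

Taking $L=M$ gives $F(\tau,M)\ll M^{1-\kappa}$ for every regular $\tau$.

**Step 3. Conclusion.**

For $0\le\tau_0<M$, cut $[0,n]$ at the points of $\tau_0+M\mathbb Z$. Lemma 5 gives
$$F(0,n)\ll M+\sum_{\tau\in(\tau_0+M\mathbb Z)\cap[0,n]}(1+F(\tau,M)).$$
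Average over $\tau_0$, using $F(\tau,M)\ll M$ for irregular $\tau$. This gives
$$F(0,n)\ll M+\frac1M\int_0^n(1+F(\tau,M))\,d\tau\ll nM^{-\kappa}.\qquad∎$$

## 4. The directions lie along arcs

The numbers $1/\log b_i$ are not known in general to be linearly independent over $\mathbb Q$. The next lemma replaces equidistribution. Exponential curves are used for a similar purpose in [Y1] and [BC].

**Lemma 8.** Let $d\ge2$ and $\lambda_0\in\{0,1\}$. There is $C_0$ such that, for every $0<\delta\le1/2$, there is a matrix $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ with smallest diagonal entry $\lambda_0$, largest diagonal entry $\lambda_0+1$, and the following property. For all $n\ge\delta^{-C_0}$, all $\delta'\ge\delta$ and all Borel sets $E$,
$$\mathbb P_n(u(\tau)\in E)\ll\delta'\sup_{u\asymp1}\mathcal N\big(\{t\in[0,1]:e^{t\Lambda}u\in E\},\delta'\big).$$

*Proof.* Dirichlet's theorem gives integers $p_i\ll\delta^{-(d-1)}$, with $p_1\ge1$, such that $|p_1\log b_1-p_i\log b_i|\le\delta/2$ for all $i$. Put
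$$\rho=\max_ip_i\log b_i-\min_ip_i\log b_i.$$
By (1.1), $\delta^{O(1)}\le\rho\le\delta$. Define
$$q=\max_ip_i\log b_i+\lambda_0\rho,\qquad\lambda_i=\frac{q-p_i\log b_i}\rho,\qquad k_0=\lceil1/\rho\rceil.$$
The $\lambda_i$ have the required minimum and maximum, and $0<k_0q\le\delta^{-C_0}$ for a suitable $C_0$.

Fix $\tau$. For integers $0\le k<k_0$ we have $k\rho\in[0,1]$ and
$$\theta_i(\tau+kq)\equiv\theta_i(\tau)+k\rho\lambda_i/\log b_i\pmod1.$$
Hence $u(\tau+kq)=e^{k\rho\Lambda}u$, where $u$ is one of the $4^d$ vectors $(u_i(\tau)b_i^{-j_i})_i$ with $j_i\in\{0,1,2,3\}$.

An interval of length $\delta'$ contains at most $2\delta'k_0$ of the points $k\rho$. So the stated bound holds for the proportion of $k<k_0$ with $u(\tau+kq)\in E$. Integrating over $\tau$ in an interval of length $q$ proves it for any time interval of length $k_0q$. Finally, $[0,n]$ is covered by at most $2n/(k_0q)$ such intervals. ∎

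We call the curves $t\mapsto e^{t\Lambda}u$, $0\le t\le1$, *arcs*. Given $\Lambda$, put $g_0(u,y)=\pi_u(y)$ and $g_j(u,y)=\sum_i\lambda_i^ju_iy_ia_i$ for $j\ge1$. Along an arc, the derivative of $g_j$ is $g_{j+1}$.

There is a partition of $\{1,\dots,d\}$ into non-empty sets $I,I'$ with $|\lambda_i-\lambda_{i'}|\ge1/d$ for all $i\in I$ and $i'\in I'$. The polynomials $\prod_{i\in I}(X-\lambda_i)$ and $\prod_{i\in I'}(X-\lambda_i)$ have bounded coefficients, and their resultant is bounded away from zero. Bézout's identity therefore gives a polynomial of degree less than $d$, with bounded coefficients, that equals $1$ at $\lambda_i$ for $i\in I$ and $0$ at $\lambda_i$ for $i\in I'$. Thus
$$|\pi_u^I(y)|+|\pi_u^{I'}(y)|\ll\max_{0\le j<d}|g_j(u,y)|.$$

Given $0<\gamma<1$, put $\delta_j=\delta^{\gamma^j}$. We classify the pairs $(u,y)$ with $|\pi_u(y)|\le\delta$ as follows.

- For $0\le j\le d-2$, the pair has **type $j$** if $|g_j|\le\delta_j$ and $|g_{j+1}|>\delta_{j+1}$.
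- It has **type $d-1$** if it has none of these types. Then $|g_j|\le\delta_j$ for all $j<d$, so
$$|\pi_u^I(y)|+|\pi_u^{I'}(y)|\ll\delta_{d-1}.\tag{4.1}$$

## 5. Proof of Theorem 6(a), (c) and (d)

We prove (a) and (d) together by induction on the rank. In rank $0$, part (a) is vacuous and part (d) is trivial, since $h=s$. Let $r\ge1$, and assume (d) for all systems of rank less than $r$.

**Lemma 9.** For a subcritical system of rank at most $r$, there are $\eta,C_0>0$ with the following property. For $c>0$, $x\in A$, $0<\Delta\le1$, $0<\delta\le1/2$ and $n\ge\delta^{-C_0}$,
$$\mathbb P_n\big(\exists y\in A:\ c\Delta\le|y-x|\le\Delta,\ |\pi_\tau(y-x)|\le\delta\Delta\big)\ll_c\delta^\eta.$$

*Proof.* We may assume that $\delta$ is small, and we use induction on $d$. If $d=1$, then $a_1\ne0$ and the event is empty. Let $d\ge2$. We may take the span of the $a_i$ as the ambient space. Fix $\sigma\in(0,1)$ with $\sigma>s_I-\operatorname{rk}I+1$ for every non-empty $I$.

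*A uniform bound for projected systems.* For a unit vector $\omega$, project the $a_i$ orthogonally onto $\omega^\perp$. This gives a system $\Sigma_\omega$ of rank less than $r$. Each $\operatorname{rk}I$ drops by at most one, so $h(\Sigma_\omega)<\sigma$. By (d), $\Sigma_\omega$ has an exponent $\sigma'<\sigma$.

If $|\omega'-\omega|<e^{-m}$, each slab of $W(\tau,m)$ for $\Sigma_{\omega'}$ is covered by $O(1)$ slabs for $\Sigma_\omega$. So for some large $m=m(\omega)$, we have $C_*Z_{\omega'}(\tau,m)\le e^{\sigma m}$ for all such $\omega'$, all $\tau$ and all $v\asymp1$.

Lemma 5 now gives $Z_{\omega'}(\tau,L)\ll_\omega e^{\sigma L}$ for all $L$. By compactness of the sphere, the systems $\Sigma_\omega$ have exponent $\sigma$ uniformly in $\omega$.

Put $Y=\{(y-x)/\Delta:y\in A,\ c\Delta\le|y-x|\le\Delta\}$. By (2.4), for $0<\rho\le1$, every cube $Q$ of side $\rho$, every $u'\asymp1$ and every unit vector $\omega$,
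$$\mathcal N\big(\{y\in Y\cap Q:\operatorname{dist}(\pi_{u'}(y),\mathbb R\omega)\ll\rho^2\},\rho^2\big)\ll\rho^{-\sigma}.\tag{5.1}$$

Take $\Lambda$ from Lemma 8 with $\lambda_0=1$. Choose an integer $p$ with $(d+1)2^{-p}\le(1-\sigma)/4$, and put $\gamma=(1-\sigma)/(4p)$. For each $j$, we bound the probability that $(u(\tau),y)$ has type $j$ for some $y\in Y$.

*Types $j\le d-2$.* Fix $u\asymp1$ and put $G(t,y)=g_j(e^{t\Lambda}u,y)$. Let $\Omega$ be the set of $(t,y)\in[0,1]\times Y$ for which $(e^{t\Lambda}u,y)$ has type $j$.

Let $\delta_j^{1/2}\le\rho\le1$, and consider a cube of side $\rho$ containing a point $(t_0,y_0)\in\Omega$. Put $z=\partial_tG(t_0,y_0)$, so that $|z|>\delta_j^\gamma$. By Taylor's theorem, every $(t,y)\in\Omega$ in this cube satisfies
$$G(t_0,y)+(t-t_0)z=O(\rho^2).\tag{5.2}$$

Here $G(t_0,\cdot)=\pi_{u'}$ with $u'=\Lambda^je^{t_0\Lambda}u\asymp1$. By (5.1) with $\omega=z/|z|$, the possible $y$ lie in $O(\rho^{-\sigma})$ cubes of side $\rho^2$. For each of these cubes, (5.2) confines $t$ to an interval of length $O(\rho^2\delta_j^{-\gamma})$. Therefore
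$$\mathcal N(\Omega,\rho^2)\ll\rho^{-\sigma}\delta_j^{-\gamma}\,\mathcal N(\Omega,\rho).$$

Apply this with $\rho=\delta_j^{1/2},\delta_j^{1/4},\dots,\delta_j^{2^{-p}}$, and use the trivial bound at the last scale. We get
$$\mathcal N(\Omega,\delta_j)\ll\delta_j^{-\sigma-p\gamma-(d+1)2^{-p}}\le\delta_j^{-(1+\sigma)/2}.$$
The same bound holds for the projection of $\Omega$ to the $t$-axis. By Lemma 8 with $\delta'=\delta_j$, the probability of type $j$ is $O(\delta_j^{(1-\sigma)/2})$.

*Type $d-1$.* One of the vectors $(y_i)_{i\in I}$ and $(y_i)_{i\in I'}$ has norm in $[c,1]$. By (4.1), the event of the lemma then occurs for the subsystem indexed by $I$ or by $I'$, with $O(\delta_{d-1})$ in place of $\delta$. These subsystems are subcritical and have fewer variables. By induction, the probability is $O(\delta_{d-1}^{\eta'})$ for some $\eta'>0$. ∎

### Proof of (a) in rank at most $r$

Here $h=0$. By Proposition 7 it suffices to verify (L). For bounded $m$ the requirements are trivial, so let $m$ be large.

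For each $m$-cell $U$, choose a representative $u_U=(v_ib_i^{\theta_i})_i$ with $\theta$ in the closure of $U$. If $U=U_m(\tau)$, then $|u_U-u(\tau)|\ll e^{-m}$. Hence there is a constant $C_2\ge1$, independent of these choices, such that
$$|\pi_{u_U}(y-x(w))|\le C_2e^{-m}\tag{5.3}$$
whenever $U=U_m(\tau)$, the words $w,w'$ lie in a common slab of $W(\tau,m)$, and $y$ lies in the cylinder of $w'$. This observation holds for any system.

Declare $(U,w)$ bad if there is $y\in A$ that satisfies (5.3) and $|y-x(w)|>e^{-3m/4}$.

For (L1), apply Lemma 9 with $x=x(w)$, $c=1/e$, $\delta\asymp e^{-m/4}$, and $\Delta=e^{-k}$ for each integer $0\le k\le3m/4$. The total probability is $O(me^{-\eta m/4})$, which is exponentially small.

For (L2), suppose a slab contains a word $w$ that is not bad. Then $|x(w')-x(w)|\le e^{-3m/4}$ for every $w'$ in the slab. So the words of the slab have only $O(1)$ different prefixes in $W(\tau,3m/4)$. By Lemma 5, each prefix has $O(Z(\tau+3m/4,m/4))$ continuations in the slab. This proves (L2). ∎

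### Proof of (d) in rank at most $r$

We begin with a standard polymatroid argument of Edmonds. Choose $(\beta_i)$ to maximise $\sum\beta_i$ subject to
$$0\le\beta_i\le s_i,\qquad \sum_{i\in I}\beta_i\le\operatorname{rk}I\quad\text{for all }I.$$
By submodularity of rank, the sets $I$ for which equality holds are closed under union. Let $I_0$ be the largest one. Maximality forces $\beta_i=s_i$ for $i\notin I_0$. Hence
$$\sum\beta_i=\operatorname{rk}I_0+s-s_{I_0}\ge s-h.$$
If all $\beta_i$ vanish, then $h=s$ and there is nothing to prove.

Otherwise, take $q$ large. For each $i$ with $\beta_i>0$, choose an integer $1\le p_i\le q$ such that
$$\beta_i-\varepsilon/(2d)<p_is_i/q<\beta_i.$$
Put $p_i=0$ for the other $i$. In coordinate $i$ of a $\mu$-random point, keep the first $p_i$ digits in each group of $q$, and replace the others by $0$. Let $\mu'$ be the resulting law. Then $\mu=\mu'*\mu''$, where $\mu''$ is the law of the discarded part.

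After dropping the zero coordinates, $\mu'$ is the measure of a subcritical system with bases $b_i^q$. This system has rank at most $r$ and total dimension $s'>s-h-\varepsilon/2$. By (a) and (2.2),
$$\mu'\{y:|\pi_u(y)-t|\le\delta\}\ll\delta^{s'-\varepsilon/2}\le\delta^{s-h-\varepsilon},$$
uniformly in $t$ and $u\asymp1$. Convolution with $\mu''$ preserves this bound. So (2.3) holds with $\sigma=h+\varepsilon$. ∎

This completes the induction. In particular, Lemma 9 holds for every subcritical system.

### Proof of (c)

We count the scales at which distances occur, as in [Y2]. The hypothesis implies that all $b_i\ge4$ and that the system with digits $\{0,1,2\}$ is subcritical. Let $A^*$ be its product set. Then $A-A=A^*-x^*$, where $x^*=(1/(b_i-1))_i\in A^*$. Also
$$A_i-A_i\subset[-\tfrac13,\tfrac13],\qquad b_i^\ell(A_i-A_i)\subset\mathbb Z+(A_i-A_i)\quad(\ell\ge0).\tag{5.4}$$

Let $n$ be large, and let $X$ be the set of points $x(w)$ for $w$ in a slab of $W(0,n)$. Call an integer $k\ge0$ *active* if $e^{-k-1}<|y|\le e^{-k}$ for some $y\in X-X$. Every active $k$ is at most $n+O(1)$.

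Take $\eta,C_0$ from Lemma 9 for $A^*$, and put $\delta=n^{-1/C_0}$. Let $k$ be active with $2\le k\le n-\log(1/\delta)$, and let $y$ be as above. For every $\tau\in[k-2,k-1]$, the vector $y'=(b_i^{\ell_i(\tau)}y_i)_i$ satisfies $1\ll|y'|\le1/e$. By (5.4), $y'\in A^*-x^*$. Moreover,
$$|\pi_\tau(y')|=e^\tau|\pi_v(y)|\le2e^{k-1-n}\le\delta.$$
Lemma 9, with $x=x^*$ and $\Delta=1$, shows that the number $k_*$ of active integers is $O(n\delta^\eta+\log n)$. This is $O(n^{1-\kappa})$ for some $\kappa>0$.

If a subset of $X$ has diameter in $(e^{-k-1},e^{-k}]$, then $k$ is active, and the subset splits into at most $3^d$ sets of diameter less than $e^{-k-1}$. Repeating this splitting gives $|X|\le3^{dk_*}$. ∎

## 6. Proof of Theorem 6(b)

Consider a single equation with $s>1$. Then $d\ge2$ and $h=s-1$. Part (d), applied to the subsystems, gives
$$\mu\{y:|\pi_u^I(y)-t|\le\delta\}\ll\delta^{\min(s_I,1)-\varepsilon}\qquad(I\neq\emptyset,\ u\asymp1).\tag{6.1}$$
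We need two further estimates in order to verify (L).

**Lemma 10.** For every $\beta>0$ there are $\eta,C_0>0$ with the following property. Let $0<\delta\le1/2$, $n\ge\delta^{-C_0}$ and $x\in A$, and let $\Gamma\subset A$ be a Borel set with $\mu(\Gamma)\ll\delta^\beta$. Then
$$\mathbb E_n\,\mu\{y\in\Gamma:|\pi_\tau(y-x)|\le\delta\}\ll\delta^{1+\eta}.$$

*Proof.* We may assume that $\delta$ is small. Take $\Lambda$ from Lemma 8 with $\lambda_0=0$, and choose $i_0\in\{1,\dots,d\}$ with $\lambda_{i_0}=0$. Put $\gamma=\frac12\min(\beta,s-1,s_1,\dots,s_d)$, and write $g_j=g_j(u(\tau),y-x)$.

For fixed $y$, $\alpha\ge\delta$ and $0<\alpha'\le1$, we claim that
$$\mathbb P_n(|g_j|\le\alpha,\ |g_{j+1}|\ge\alpha')\ll\alpha/\alpha'.\tag{6.2}$$
Along an arc, $g_{j+2}$ is a real exponential sum with at most $d$ terms. It therefore vanishes identically or has fewer than $d$ zeros. So $\{t:|g_{j+1}|\ge\alpha'\}$ is a union of $O(1)$ intervals. On each of them $g_j$ is monotone, and $|g_j|\le\alpha$ holds on a subinterval of length at most $2\alpha/\alpha'$. Lemma 8 now gives (6.2).

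Let $E_j=E_j(\tau)$ be the set of $y\in A$ for which $(u(\tau),y-x)$ has type $j$. By (6.2) and Fubini's theorem,
$$\mathbb E_n\mu(\Gamma\cap E_0)\ll\delta^{\beta+1-\gamma}\le\delta^{1+\gamma}.$$

For $j\ge1$, let $E_j^+$ be the union of the cylinders of $W(0,\log(1/\delta_j))$ that meet $E_j$. We show that
$$\mathbb E_n\mu(E_j^+)\ll\delta_j^{1+\gamma}.\tag{6.3}$$

Suppose first that $1\le j\le d-2$. Points of $E_j^+$ satisfy
$$|g_0|\ll\delta_j,\qquad|g_j|\ll\delta_j,\qquad|g_{j+1}|\ge\delta_{j+1}/2.$$
For fixed $\tau$ and fixed $(y_i)_{i\ne i_0}$, the first condition confines $y_{i_0}$ to an interval of length $O(\delta_j)$. The mass of that interval is $O(\delta_j^{s_{i_0}})=O(\delta_j^{2\gamma})$. The other two conditions do not involve $y_{i_0}$, and by (6.2) they hold with probability $O(\delta_j^{1-\gamma})$. This proves (6.3) for these $j$.

For $j=d-1$, use (4.1), (6.1), and the independence of the coordinates in $I$ from those in $I'$. Since $\min(s_I,1)+\min(s_{I'},1)\ge1+2\gamma$, we again obtain (6.3).

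Applying (6.1) inside each cylinder gives $\mu(E_j)\ll(\delta/\delta_j)^{1-\varepsilon}\mu(E_j^+)$. So for $j\ge1$,
$$\mathbb E_n\mu(E_j)\ll\delta^{1-\varepsilon}\delta_j^\gamma\le\delta^{1-\varepsilon+\gamma^d}.$$
Take $\varepsilon=\eta=\gamma^d/2$. ∎

Let $\nu_u$ be the image of $\mu$ under $\pi_u$. The next proof combines the digit splitting of Shmerkin and Solomyak [SS] with the counting argument of Erdős and Kahane.

**Lemma 11.** There are $c,C_0>0$ such that, for $X\ge2$ and $n\ge X^{C_0}$,
$$\mathbb E_n\int_{X\le|\xi|\le2X}|\widehat{\nu_{u(\tau)}}(\xi)|^2\,d\xi\ll X^{-c}.$$

*Proof.* We may assume that $X$ is large. Fix an integer $q\ge5$ with $s(1-1/q)>1$. Write $\mu=\mu'*\mu''$, where $\mu''$ keeps the digits in positions divisible by $q$ and $\mu'$ keeps the rest.

The measure $\mu'$ belongs to a single equation with bases $b_i^q$ and total dimension greater than $1$. By (d), $\pi_u\mu'$ gives mass $O(X^{-1+\varepsilon})$ to each interval of length $1/X$. Its convolution with the uniform density on $[-1/(8X),1/(8X)]$ therefore has squared $L^2$ norm $O(X^\varepsilon)$. By Plancherel's theorem,
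$$\int_{|\xi|\le2X}|\widehat{\pi_u\mu'}(\xi)|^2\,d\xi\ll X^\varepsilon.\tag{6.4}$$

Let $i\in\{1,2\}$, put $b=b_i^q\ge32$, and fix a non-zero $k\in D_i$. The $i$th marginal of $\mu''$ satisfies
$$|\widehat{\mu_i''}(\zeta)|=\prod_{j\ge1}\Big|\frac1{|D_i|}\sum_{l\in D_i}\exp\big(2\pi\sqrt{-1}\,l\zeta/b^j\big)\Big|.$$
Since $0,k\in D_i$, the $j$th factor is at most a fixed constant less than $1$, unless $k\zeta/b^j$ is at distance less than $1/b$ from an integer. In that case, the $j$th base-$b$ digit from the right of $\lfloor k|\zeta|\rfloor$ is $0$ or $b-1$.

For $|\zeta|\ll X$, write $\lfloor k|\zeta|\rfloor$ with a fixed number $\ell=\log X/\log b+O(1)$ of digits. If $|\widehat{\mu_i''}(\zeta)|\ge X^{-c'}$, then all but $O(c'\ell)$ of these digits are $0$ or $b-1$. Since $2^\ell\ll X^{1/5}$, there are $O(X^{1/4})$ such strings when $c'>0$ is small. So these $\zeta$ lie in $O(X^{1/4})$ unit intervals.

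Now suppose that $|\widehat{\pi_u\mu''}(\xi)|\ge X^{-c'}$ for some $X\le|\xi|\le2X$. Then $\xi a_1u_1$ and $\xi a_2u_2$ both have size $\asymp X$ and lie in the intervals just described. Hence $\log(u_1/u_2)$ lies in a fixed union of $O(X^{1/2})$ intervals of length $O(1/X)$.

Apply Lemma 8 to the two bases $b_1,b_2$ with $\delta=1/X$. Along the resulting arcs, $\log(u_1/u_2)$ moves at unit speed. So the event above has probability $O(X^{-1/2})$. Together with (6.4), this bounds the expectation by $O(X^\varepsilon(X^{-2c'}+X^{-1/2}))$. Take $\varepsilon$ small. ∎

### Verification of (L)

Let $m$ be large and let $n\ge e^{C_1m}$, where $C_1$ is a large constant. Put $\delta=e^{-m}$ and $\Delta=e^{-m/4}$, and take $C_2$ from (5.3). Define
$$\phi_{u,\rho}(t)=\frac{\nu_u([t-\rho,t+\rho])}{2\rho},\qquad V(u)=\|\phi_{u,2C_2\delta}-\phi_{u,\Delta}\|_2^2.$$
The Fourier transform of this difference is $\widehat{\nu_u}(\xi)$ times a multiplier that does not depend on $u$ and has size
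$$O\big(\min\{\Delta|\xi|,\,1,\,(\delta|\xi|)^{-1}\}\big).$$
In particular, $V$ is continuous by dominated convergence.

The ranges $|\xi|\le\Delta^{-1/2}$ and $|\xi|\ge\delta^{-3}$ contribute $O(\Delta^{1/2})$ and $O(\delta)$ to $V$. By Lemma 11, the range between them contributes $O(\Delta^{c/2})$ in expectation. Thus $\mathbb E_nV(u(\tau))\ll\delta^{3\beta}$ for some $\beta>0$.

Choose each representative $u_U$ to minimise $V$ over the closure of its cell. Then
$$\mathbb E_nV(u_{U_m(\tau)})\ll\delta^{3\beta}.\tag{6.5}$$
Put $\Phi_U=\sup_t\phi_{u_U,\Delta}(t)$. Since $|u_{U_m(\tau)}-u(\tau)|\ll\delta$, estimate (2.2) gives
$$\Phi_{U_m(\tau)}\ll\Delta^{s-1}Z(\tau,m/4)\le e^{F(\tau,m/4)}.\tag{6.6}$$

Call $w\in\mathcal W_m$ *$U$-heavy* if
$$\phi_{u_U,C_2\delta}\big(\pi_{u_U}(x(w))\big)>2(\Phi_U+1).$$
In that case $\phi_{u_U,2C_2\delta}-\phi_{u_U,\Delta}>1$ on the interval of radius $C_2\delta$ about $\pi_{u_U}(x(w))$. So the points $\pi_{u_U}(x(w))$, for $U$-heavy $w$, are covered by $O(V(u_U)/\delta)$ intervals of length $\delta$.

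By (6.1) with $\varepsilon=\beta$, each such interval accounts for $O(\delta^{1-\beta-s})$ words. By (6.5), the expected number of $U_m(\tau)$-heavy words is therefore $O(\delta^{2\beta-s})$. It follows that the set
$$\mathcal G=\{w\in\mathcal W_m:\ \mathbb P_n(w\text{ is }U_m(\tau)\text{-heavy})>\delta^\beta\}$$
has $O(\delta^{\beta-s})$ elements. The union $\Gamma$ of their cylinders has $\mu(\Gamma)\ll\delta^\beta$.

Declare $(U,w)$ bad in either of the following cases:

- $w\notin\mathcal G$ and $w$ is $U$-heavy;
- $w\in\mathcal G$ and $\mu\{y\in\Gamma:|\pi_{u_U}(y-x(w))|\le C_2\delta\}>\delta$.

For $w\notin\mathcal G$, condition (L1) holds by the definition of $\mathcal G$. For $w\in\mathcal G$, it follows from Markov's inequality and Lemma 10, applied with a constant multiple of $\delta$.

For (L2), fix a slab of $W(\tau,m)$ and put $U=U_m(\tau)$. Suppose first that the slab contains a non-bad word $w\notin\mathcal G$. Then $w$ is not $U$-heavy. By (5.3), the union of the cylinders of all words in the slab has measure $O(\delta(\Phi_U+1))$. By (6.6), the slab has $O(\delta^{1-s}e^{F(\tau,m/4)})$ words.

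Otherwise, every non-bad word in the slab lies in $\mathcal G$. By (5.3) and the definition of badness, the union of their cylinders has measure at most $\delta$. So there are $O(\delta^{1-s})$ of them.

Since $\delta^{1-s}=e^{hm}$, condition (L2) holds in both cases. Proposition 7 now gives Theorem 6(b). ∎
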